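\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Com}{\operatorname{Com}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Cancellation in graph products without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fountain and Kambites that right
cancellativity is preserved by graph products of monoids. It uses an
action on a family of two-way infinite tapes, and needs no normal form
theorem. The same action shows that graph products preserve the left LCM
property, and leads to a presentation for the inverse hull. When there
are non-trivial units, this presentation can need more zero relations
than were originally given.
\end{abstract}

\section*{Introduction}

Graph products were defined for groups by Green \cite{green}, and were
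developed for monoids by Veloso da Costa \cite{costa}. Fountain and
Kambites \cite[Theorem~1.5]{fk} proved that a graph product is right
cancellative whenever its components are. Yang and Gould \cite{yg}
later recovered this from a theorem on left abundant monoids. Both
arguments start from Green's normal form theorem, by which reduced
expressions for an element are unique up to shuffling, and go on to
analyse the effect of multiplication on reduced expressions.

In Section~\ref{products} we prove the theorem, for arbitrary graphs and
components, from the definition alone. We write down an action of the
graph product by injective maps, and show by induction on length that an
element is determined by its effect on one point. Reduced expressions,
shuffle equivalence and rewriting do not appear.

The action is adapted from the \emph{pilings} of Crisp, Godelle and
Wiest \cite{cgw}, which descend from work of Viennot \cite{viennot} and
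were extended to graph products of groups by Chawla \cite{chawla}. A
piling has a stack at each vertex, and to cancel a letter one must know
that certain other stacks have a marker on top. We replace the stacks by
two-way infinite tapes and use the identity element as the marker. Pushing
and popping become mutually inverse shifts, so the action is defined on a
full Cartesian product and there are no admissible configurations to
describe or preserve. Separating elements by an action is the method of
van der Waerden \cite{vdw}; for graph products it has been applied to sets
of normal forms in \cite{radcliffe,cgry}. Our closing induction follows a
pattern used for Artin monoids by H\'ee \cite{hee}; see also
\cite[Section~4]{gobet}.

Sections~\ref{hulls} and~\ref{polygraph} concern the other principal
results of \cite{fk}, and are not needed for the cancellation theorem. In
Section~\ref{hulls} we obtain, by a single argument, the preservation of
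the left LCM property \cite[Theorem~2.6]{fk} and a presentation for the
inverse hull. In Section~\ref{polygraph} we show that the presentation in
\cite[Theorem~2.13]{fk} needs to be corrected in general, and that it
agrees with ours when the components have trivial groups of units. All
references to \cite{fk} are to the arXiv version of March 2008; we have
not compared it with the journal version.

No result from the papers cited is assumed. Maps are composed from left
to right.

\section{Graph products}\label{products}

Let $\Gamma=(V,E)$ be a simple graph, finite or infinite. We say that two
vertices are \emph{apart} if they are distinct and not adjacent. Given
monoids $M_v$ $(v\in V)$, their \emph{graph product} $M$ is obtained from
their free product by making $M_u$ and $M_v$ commute elementwise whenever
$u$ and $v$ are adjacent. Thus homomorphisms from the $M_v$ to a monoid
extend to $M$ provided that the images commute for adjacent vertices. In
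particular, there is a homomorphism $M\to M_v$ which fixes $M_v$ and
sends the other components to $1$, so we may regard $M_v$ as a submonoid
of $M$.

The elements of the $M_v$ are called \emph{letters}. The \emph{length}
$\ell(a)$ of $a\in M$ is the least number of letters with product $a$. So
$\ell(1)=0$, and every other letter has length $1$.

Let $\Omega$ be the set of all families $f=(f_v)_{v\in V}$ of functions
$f_v:\mathbb Z\to M_v$. We think of $f_v$ as a \emph{tape} at $v$, with
entry $f_v(i)$ in cell $i$. For $f\in\Omega$ and $c\in M_v$, put
$d=f_v(0)$ and $k=\ell(dc)-\ell(d)$, and obtain $fc\in\Omega$ as follows:
\begin{quote}
\emph{replace the entry $d$ in cell $0$ of tape $v$ by $dc$, and shift
every tape at a vertex apart from $v$ by $k$ places.}
\end{quote}
Explicitly,
$$
(fc)_u(i)=\begin{cases}
dc & \text{if } u=v \text{ and } i=0,\\
f_u(i-k) & \text{if $u$ and $v$ are apart},\\
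f_u(i) & \text{otherwise.}
\end{cases}
$$

\begin{lem}\label{action}
This rule extends to a right action of $M$ on $\Omega$. If every $M_v$ is
right cancellative, then every element of $M$ acts injectively.
\end{lem}
\begin{proof}
Clearly $f1=f$. For $c,c'\in M_v$, applying $c$ and then $c'$ replaces $d$
by $dcc'$, and the two shifts add up to $\ell(dcc')-\ell(d)$. Hence
$(fc)c'=f(cc')$, and $M_v$ acts.

If $u$ and $v$ are adjacent, then $M_u$ does not alter tape $v$ and $M_v$
does not alter tape $u$. So a letter from $M_u$ and a letter from $M_v$
make the same replacements and the same shifts in whichever order they
are applied. Since shifts commute, the two actions commute, and we have
an action of $M$.

Finally, let $M_v$ be right cancellative and fix $c\in M_v$. From $fc$ we
can read off $dc$, which determines $d$ and hence $k$. Undoing the
replacement and the shifts recovers $f$. Thus letters act injectively,
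and so do their products.
\end{proof}

Let $\omega\in\Omega$ be the family with all entries equal to $1$, and
for $a\in M$ put
$$h_v(a)=(\omega a)_v(0)\in M_v.$$
This element plays the part of the final $v$-component in \cite{fk}.

\begin{lem}\label{heads}
Let $a\in M$.
\begin{enumerate}
\item Every entry of $\omega a$ in a negative cell is $1$.
\item If $d=h_v(a)\neq1$, then $a=a'd$ for some $a'\in M$ with
$\ell(a')<\ell(a)$.
\item If $a\neq1$, then $h_u(a)\neq1$ for some vertex $u$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $\ell(a)$, the case $a=1$ being clear. Write $a=bc$,
where $1\neq c\in M_u$ and $\ell(b)=\ell(a)-1$. If $e=h_u(b)$ were not
$1$, then (2) for $b$ would give $a=b'(ec)$ with $\ell(b')<\ell(b)$, and so
$\ell(a)\leq\ell(b)$. Hence $h_u(b)=1$. It follows that $\omega a$ comes
from $\omega b$ by writing $c$ in cell $0$ of tape $u$, and shifting the
tapes apart from $u$ by $+1$. This gives (1) and (3).

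For (2), let $d=h_v(a)\neq1$. The vertices $u$ and $v$ are not apart, as
otherwise $d=(\omega b)_v(-1)=1$. If $v=u$, then $d=c$ and we take $a'=b$.
If $v$ is adjacent to $u$, then $d=h_v(b)$, so $b=b'd$ with
$\ell(b')<\ell(b)$. Now $a=b'dc=(b'c)d$, and we take $a'=b'c$.
\end{proof}

\begin{thm}\label{cancellative}
If every $M_v$ is right cancellative, then so is $M$. The same holds for
left cancellativity and for two-sided cancellativity.
\end{thm}
\begin{proof}
Let every $M_v$ be right cancellative. We first show, by induction on
$\ell(a)+\ell(b)$, that $\omega a=\omega b$ implies $a=b$. Unless $a=b=1$,
Lemma~\ref{heads}(3) gives a vertex $v$ with $d=h_v(a)=h_v(b)\neq1$. By
Lemma~\ref{heads}(2), $a=a'd$ and $b=b'd$ with $a'$ and $b'$ shorter than
$a$ and $b$ respectively. Since $d$ acts injectively,
$\omega a'=\omega b'$. Hence $a'=b'$, and so $a=b$.

Now suppose that $ac=bc$, where $a,b,c\in M$. Then
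$(\omega a)c=(\omega b)c$, so $\omega a=\omega b$ by Lemma~\ref{action},
and therefore $a=b$.

The opposite monoid of $M$ is the graph product of the opposites of the
$M_v$. This gives the left-handed statement, and with it the two-sided
one.
\end{proof}

\section{Inverse hulls}\label{hulls}

We keep the plan of \cite{fk}, which is to bring each non-zero element of
a presented monoid into the form of a fraction. The information needed
about units is supplied by the functions $h_v$.

\subsection{Generalities about inverse hulls}

Let $D$ be a right cancellative monoid. If $xy=1$ in $D$, then $yxy=y$ and
so $yx=1$. Consequently a product in $D$ is a unit only if both factors
are units. We call $D$ \emph{left LCM} if $Da\cap Db$ is empty or a
principal left ideal for all $a,b\in D$.

For $a\in D$, let $\rho_a$ be the injection $s\mapsto sa$ of $D$. The
\emph{inverse hull with zero} $IH^0(D)$ is the monoid of partial maps of
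$D$ generated by the $\rho_a$, their inverses and the empty map $0$. Note
that $\rho_a^{-1}\rho_b$ is the map $sa\mapsto sb$ with domain $Da$; in
particular it is not $0$. The next lemma is known (see
\cite[Section~2.1]{fk}), and we include its proof.

\begin{lem}\label{general}
Let $D$ be a right cancellative monoid.
\begin{enumerate}
\item If $\rho_a^{-1}\rho_b=\rho_c^{-1}\rho_d$, then $a=gc$ and $b=gd$ for
some unit $g$.
\item If $D$ is left LCM, then each $\rho_c\rho_d^{-1}$ is $0$ or of the
form $\rho_r^{-1}\rho_t$.
\item If every non-zero element of $IH^0(D)$ has the form
$\rho_r^{-1}\rho_t$, then $D$ is left LCM.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Comparing domains gives $a=gc$ and $c=g'a$ for some $g,g'$. Thus
$gg'=1$, and $g$ is a unit. Evaluating both maps at $a$ gives $b=gd$.

(2) The map takes $s$ to $s'$ exactly when $sc=s'd$. If it is not $0$,
then $Dc\cap Dd$ has a generator $rc=td$, and by cancellation the
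solutions are the pairs $(s,s')=(er,et)$ with $e\in D$.

(3) The domain of $\rho_a^{-1}\rho_a\rho_b^{-1}\rho_b$ is $Da\cap Db$.
\end{proof}

\subsection{Inverse hulls of graph products}

From now on, $C$ is the graph product of right cancellative monoids $C_v$
$(v\in V)$. It is right cancellative by Theorem~\ref{cancellative}.

\begin{lem}\label{rules}
Let $a\in C$ and $v\in V$.
\begin{enumerate}
\item For $c\in C_v$ we have $h_v(ac)=h_v(a)c$. For $c\in C_u$ with $u$
adjacent to $v$ we have $h_v(ac)=h_v(a)$.
\item There is a unique factorisation $a=a'd$ with $h_v(a')=1$ and
$d\in C_v$, and in it $d=h_v(a)$.
\item If $h_v(a)\neq1$ and $u$ is apart from $v$, then $h_u(a)=1$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is read off from the action. For (2), put $d=h_v(a)$. We can
write $a=a'd$, by Lemma~\ref{heads}(2) if $d\neq1$ and trivially otherwise.
Then $d=h_v(a')d$, so $h_v(a')=1$. In any such factorisation, (1)
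determines $d$ and cancellation determines $a'$. In the situation of (3),
applying $d$ to $\omega a'$ shifts tape $u$ by $+1$, so
$h_u(a)=(\omega a')_u(-1)=1$.
\end{proof}

Let $G_v$ be the group of units of $C_v$, and let $G$ be the subgroup of
$C$ generated by all the $G_v$. Sending the letters in the $G_v$ to $1$
and all other letters to $0$ defines a homomorphism from $C$ to the
multiplicative monoid $\{0,1\}$. Units must map to $1$, so $G$ is the whole
group of units of $C$.

Let $L_v$ be the subgroup generated by the $G_u$ with $u$ adjacent to $v$.
It commutes elementwise with $C_v$, so $H_v=L_vG_v=G_vL_v$ is a subgroup.
For $g\in G$, we call the triple $(u,g,v)$ \emph{linked} if $u$ and $v$ are
not apart and $g\in H_uH_v$. For given $u$ and $v$, this depends only on
the double coset $H_ugH_v$.

\begin{lem}\label{linked}
Let $a\in C$ and $g\in G$. If $h_u(a)$ and $h_v(ag)$ are non-units, then
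$(u,g,v)$ is linked.
\end{lem}
\begin{proof}
By Lemma~\ref{rules}(1), the hypothesis survives when $a,g$ are replaced by
$ap^{-1},pgq$ with $p\in H_u$ and $q\in H_v$. So we may assume that
$g=y_1\cdots y_n$ with $y_i\in G_{u_i}$, where $n$ is as small as possible
for elements of $H_ugH_v$. Put $u_0=u$ and $a_i=ay_1\cdots y_i$. We show by
induction that $h_{u_i}(a_i)\neq1$ for $0\leq i\leq n$. This holds for
$i=0$.

Let $i>0$, and move $y_i$ to the left past letters at vertices adjacent to
$u_i$ for as long as possible. By minimality it can neither be merged with
an earlier letter nor be absorbed into $H_u$. Hence there is $j$ with
$0\leq j<i$ such that $u_j$ is apart from $u_i$, while
$u_{j+1},\dots,u_{i-1}$ are adjacent to $u_i$. Since $h_{u_j}(a_j)\neq1$,
Lemma~\ref{rules}(3) gives $h_{u_i}(a_j)=1$. By Lemma~\ref{rules}(1),
$h_{u_i}(a_i)=y_i\neq1$.

Thus neither $h_{u_n}(ag)$ nor $h_v(ag)$ is $1$, so $u_n$ and $v$ are not
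apart. If $n>0$, this gives $y_n\in H_v$, contrary to minimality. Hence
$g=1$ and $u=u_n$, and the triple is linked.
\end{proof}

Now suppose that every $C_v$ is left LCM. Choose a symmetric set $Y_v$ of
generators for $G_v$, and a set $X_v$ of non-units such that $X_v\cup Y_v$
generates $C_v$. Put $Z_v=X_v\cup X_v^{-1}\cup Y_v$, and let
$\langle Z_v\mid R_v\rangle$ be any presentation of $IH^0(C_v)$ as a monoid
with zero in which $t\in X_v\cup Y_v$ stands for $\rho_t$ and
$x^{-1}\in X_v^{-1}$ stands for $\rho_x^{-1}$. Write $Y$, $Z$ and $R$ for
the unions of the $Y_v$, $Z_v$ and $R_v$. We define $P$ to be the monoid
with zero
$$P=\langle Z\mid R\cup\Com\cup N\rangle,$$
where
\begin{itemize}
\item $\Com$ consists of the relations $st=ts$ with $s\in Z_u$, $t\in Z_v$
and $u$ adjacent to $v$;
\item $N$ consists of the relations $xwz^{-1}=0$ with $x\in X_u$,
$z\in X_v$ and $w$ a word over $Y$ whose value $g\in G$ is such that
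$(u,g,v)$ is not linked.
\end{itemize}

The relations $R$ give homomorphisms $IH^0(C_v)\to P$. For $c\in C_v$, let
$c^+$ and $c^-$ be the images of $\rho_c$ and $\rho_c^{-1}$. By $\Com$,
these assignments extend to a homomorphism $a\mapsto a^+$ and an
anti-homomorphism $a\mapsto a^-$ from $C$ to $P$. We have
$g^-=(g^{-1})^+$ for all $g\in G$, since this holds in each $G_v$.

\begin{lem}\label{fractions}
Every non-zero element of $P$ has the form $a^-b^+$ with $a,b\in C$.
\end{lem}
\begin{proof}
Fix a vertex $v$, and put
$$T=\{0\}\cup\{g^+z^-b^+ : g\in G,\ z\in C_v,\ b\in C\}.$$
We claim that $x^+g^+z^-b^+\in T$ for every letter $x\in C_u$ and all
$g,z,b$ as above. If $x$ or $z$ is a unit this is clear, so assume that
neither is.

Suppose that $(u,g,v)$ is not linked. Write $x=x_0x_1p$ and $z=z_0z_1q$,
where $x_1\in X_u$, $z_1\in X_v$, $p\in G_u$ and $q\in G_v$. The triple
$(u,pgq^{-1},v)$ is not linked either, so by $N$,
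$$x^+g^+z^-=x_0^+\,x_1^+(pgq^{-1})^+z_1^-\,z_0^-=0.$$

Suppose that $(u,g,v)$ is linked. Then $g=pp'q'q$ with $p\in L_u$,
$p'\in G_u$, $q'\in G_v$ and $q\in L_v$. Putting $c=xp'\in C_u$ and
$d=z(q')^{-1}\in C_v$, and using $\Com$, we have
$$x^+g^+z^-=p^+c^+d^-q^+.$$
If $u$ is adjacent to $v$, then $c^+d^-=d^-c^+$. If $u=v$, then by
Lemma~\ref{general}(2), $c^+d^-$ is $0$ or $r^-t^+$ with $r,t\in C_v$. In
either case the claim follows.

By the claim, $b^+z^-\in T$ for all $b\in C$ and $z\in C_v$. Since
$g^+z^-=(zg^{-1})^-$, the set $T$ is contained in
$U=\{0\}\cup\{a^-b^+:a,b\in C\}$. As $v$ was arbitrary, $U$ is closed under
right multiplication by $z^-$ for every letter $z$. It is also closed under
right multiplication by $z^+$, and it contains $0$ and $1$. Hence $U=P$.
\end{proof}

\begin{thm}\label{presentation}
If every $C_v$ is left LCM, then $C$ is left LCM and $IH^0(C)$ is
isomorphic to $P$.
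\end{thm}
\begin{proof}
Send $t\in X_v\cup Y_v$ to $\rho_t$ and $x^{-1}\in X_v^{-1}$ to
$\rho_x^{-1}$, now taken in $IH^0(C)$. We check the three sets of
relations.

By Lemma~\ref{rules}(2), each $\sigma\in IH^0(C_v)$ induces a partial map
$a'd\mapsto a'(d\sigma)$ of $C$, where $h_v(a')=1$ and $d\in C_v$. This
construction preserves products, the identity and zero, and takes
$\rho_c^{\pm1}$ on $C_v$ to $\rho_c^{\pm1}$ on $C$. So the relations $R$
hold.

Let $c\in C_u$ and $d\in C_v$ with $u$ adjacent to $v$. Then $\rho_c$ and
$\rho_d$ commute, and so do their inverses. By Lemma~\ref{rules}, $s\in Cd$
if and only if $h_v(s)\in C_vd$, and $h_v(sc)=h_v(s)$. Thus
$\rho_c\rho_d^{-1}$ and $\rho_d^{-1}\rho_c$ both have domain $Cd$, and both
send $td$ to $tc$. So the relations $\Com$ hold.

If $x\in X_u$, $z\in X_v$, $g\in G$ and $\rho_x\rho_g\rho_z^{-1}\neq0$, then
$sxg=tz$ for some $s,t\in C$. Now $h_u(sx)=h_u(s)x$ and $h_v(sxg)=h_v(t)z$
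are non-units, so $(u,g,v)$ is linked by Lemma~\ref{linked}. So the
relations $N$ hold.

We therefore have a surjective homomorphism $P\to IH^0(C)$ taking $0$ to
$0$ and $a^-b^+$ to $\rho_a^{-1}\rho_b\neq0$. By Lemmas~\ref{fractions}
and~\ref{general}(3), $C$ is left LCM. If $a^-b^+$ and $c^-d^+$ have the
same image, then $a=gc$ and $b=gd$ for some $g\in G$ by
Lemma~\ref{general}(1), whence
$$a^-b^+=c^-g^-g^+d^+=c^-d^+.$$
By Lemma~\ref{fractions}, the homomorphism is injective.
\end{proof}

\section{Polygraph products}\label{polygraph}

The \emph{polygraph product} of \cite{fk} is defined like $P$, except that
the relations $xwz^{-1}=0$ are imposed only when $u$ and $v$ are apart. In
\cite[Theorem~2.13]{fk} it is stated to be isomorphic to $IH^0(C)$. The
following example shows that the further relations in $N$ cannot always be
omitted.

Let $C$ be the free product of the free monogenic monoid $C_v=\{x\}^*$ and
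the group $C_u=\{1,y\}$ of order two. Since $X_u$ is empty, the polygraph
product is the monoid with zero
$$\langle x,x^{-1},y\mid xx^{-1}=1,\ y^2=1\rangle.$$
No relation involves $0$, so this monoid has no zero divisors. On the other
hand, $H_v=\{1\}$, so $(v,y,v)$ is not linked and
$\rho_{xy}\rho_x^{-1}=0$ in $IH^0(C)$. Hence the two monoids are not
isomorphic.

If every $G_v$ is trivial, then $(u,1,v)$ is linked precisely when $u$ and
$v$ are not apart, and the two presentations coincide. This includes the
case in which all the components are free monogenic, so
Theorem~\ref{presentation} gives the presentation of polygraph monoids in
\cite[Section~3]{fk} unchanged.

\end{document}
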